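\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of gradient regularity]{A short proof of local and global $C^{1,\beta}$-regularity for equations of $p$-Laplace and Orlicz-Laplace type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Antonini's $C^{1,\beta}$ estimates for quasilinear elliptic equations with Orlicz growth, in the interior and under Dirichlet or Neumann conditions. All three cases rest on one oscillation lemma for a scalar function. The argument needs no preliminary uniform Lipschitz estimate and no Krylov--Safonov theory.
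\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\ge2$. We study weak solutions of
\begin{equation}\label{eq}
-\diver\A(x,Du)=f .
\end{equation}
The model is the Orlicz--Laplace equation, where $\A(x,\xi)=a(|\xi|)\xi$. The choice $a(t)=t^{p-2}$ gives the $p$-Laplacian.

Our hypotheses are those of \cite{An}. The function $a\in C^1(0,\infty)$ is positive and satisfies
\begin{equation}\label{ha}
a(1)=1,\qquad -1<i_a\le \frac{t\,a'(t)}{a(t)}\le s_a<\infty .
\end{equation}
We put $b(t)=t\,a(t)$ and $B(t)=\int_0^tb$. The field $\A$ is continuous on $\overline\Omega\times\R^n$ and $C^1$ in $\xi\ne0$. For some $0<\lambda\le\Lambda$, $\Lambda_{\rm h}>0$ and $\alpha\in(0,1]$,
\begin{gather}
\nabla_\xi\A(x,\xi)\eta\cdot\eta\ge\lambda\, a(|\xi|)|\eta|^2,\qquad |\nabla_\xi\A(x,\xi)|\le\Lambda\, a(|\xi|),\label{hA}\\
|\A(x,\xi)-\A(y,\xi)|\le\Lambda_{\rm h}\big(1+b(|\xi|)\big)|x-y|^\alpha,\qquad|\A(x,0)|\le\Lambda.\label{hx}
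\end{gather}
The matrix $\nabla_\xi\A$ need not be symmetric, and $a$ need not be monotone.

The space $W^{1,B}$ consists of the functions $u\in W^{1,1}$ with $B(|Du|)\in L^1$. A local weak solution of \eqref{eq} satisfies $\int\A(x,Du)\cdot D\phi=\int f\phi$ for all compactly supported $\phi\in W^{1,B}(\Omega)$. By density it is equivalent to use smooth $\phi$.

\begin{theorem}[Local regularity]\label{thm:int}
Assume \eqref{ha}--\eqref{hx}. Let $f\in L^d_{\rm loc}(\Omega)$ with $d>n$, and let $u\in W^{1,B}_{\rm loc}(\Omega)$ be a local weak solution of \eqref{eq}. Then $u\in C^{1,\beta}_{\rm loc}(\Omega)$, where $\beta\in(0,1)$ depends only on $n,\lambda,\Lambda,i_a,s_a,\alpha,d$.

If $\Omega''\Subset\Omega'\Subset\Omega$, then $\|u\|_{C^{1,\beta}(\Omega'')}$ is bounded in terms of these parameters, $\Lambda_{\rm h}$, $\dist(\Omega'',\partial\Omega')$, and upper bounds for $\|f\|_{L^d(\Omega')}$ and $\int_{\Omega'}(|u|+B(|Du|))$.
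\end{theorem}

For the boundary results, let $\U$ be a bounded domain and let $\Omega$ have Lipschitz characteristic $(L_\Omega,R_\Omega)$. This notion and the boundary norms used below are defined in Section \ref{sec:dom}. Test functions now belong to $W^{1,B}(\Omega\cap\U)$ and vanish near $\partial\U$. In the Dirichlet problem they also have zero trace on $\partial\Omega$. In the Neumann problem the term $\int_{\partial\Omega}h\phi\,d\mathcal H^{n-1}$ is added to $\int f\phi$.

\begin{theorem}[Dirichlet problems]\label{thm:dir}
Assume \eqref{ha}--\eqref{hx}. Let $\partial\Omega\cap\U$ be of class $C^{1,\alpha}$, let $f\in L^d(\Omega\cap\U)$ with $d>n$, and let $g\in C^{1,\alpha}(\partial\Omega\cap\U)$. Let $u\in W^{1,B}(\Omega\cap\U)$ be a weak solution of \eqref{eq} with $u=g$ on $\partial\Omega\cap\U$. Then $u\in C^{1,\beta}(\overline\Omega\cap\U')$ for every $\U'\Subset\U$, where $\beta\in(0,1)$ depends only on $n,\lambda,\Lambda,i_a,s_a,\alpha,d,L_\Omega$.

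The norm $\|u\|_{C^{1,\beta}(\overline\Omega\cap\U')}$ is bounded in terms of these parameters, $\Lambda_{\rm h}$, $R_\Omega$, $\dist(\U',\partial\U)$, and upper bounds for $\|f\|_{L^d(\Omega\cap\U)}$, for $\int_{\Omega\cap\U}(|u|+B(|Du|))$, and for the $C^{1,\alpha}$ norms of $\partial\Omega$ and $g$ near $\U'$.
\end{theorem}

\begin{theorem}[Neumann problems]\label{thm:neu}
Theorem \ref{thm:dir} remains true if the boundary condition is replaced by $\A(x,Du)\cdot\nu=h$, where $\nu$ is the outer normal and $h\in C^{0,\alpha}(\partial\Omega\cap\U)$. In the estimate, the $C^{0,\alpha}$ norm of $h$ near $\U'$ replaces the norm of $g$.
\end{theorem}

These are Theorems 1.1--1.3 of Antonini \cite{An}. What this note contributes is their proof. For a bounded $C^{1,\alpha}$ domain, the choice $\U'\supset\overline\Omega$ gives global regularity.

\subsection*{Overview of the literature}
Interior gradient regularity for $p$-Laplace type equations is due to Ural'tseva \cite{Ur}, Uhlenbeck \cite{Uh}, Evans \cite{Ev}, Lewis \cite{Le}, DiBenedetto \cite{DB} and Tolksdorf \cite{To}. Lieberman extended it to Orlicz growth \cite{L91}. Boundary estimates were proved by Giaquinta and Giusti \cite{GG} for quadratic growth and by Lieberman \cite{L88} for $p$-growth.

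The works closest to ours are \cite{L88} and \cite{An}. In \cite{An} the three homogeneous problems are treated by different methods.
\begin{itemize}
\item In the interior, a Bernstein-type Lipschitz bound is followed by an alternative between a degenerate and a nondegenerate regime.
\item The Dirichlet problem uses Krylov's boundary estimate for nondivergence equations \cite{Kr}.
\item The Neumann problem uses a weighted Moser iteration for the Lipschitz bound, and then separate alternatives for the tangential and the normal derivatives.
\end{itemize}
Among later papers, \cite{Mi} treats Musielak--Orlicz growth by comparison with the known homogeneous estimates, and \cite{An2} extends the De Giorgi inequalities of \cite{An} to parabolic equations. The paper \cite{GYZ} treats the $p$-Laplacian with prescribed normal derivative by a reflection that uses the symmetry of that operator.

\subsection*{Main novelties and ideas of the proofs}
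For a regularized homogeneous equation $\diver A(Dv)=0$ we prove directly that
\begin{equation}\label{goal}
\osc_{U_{\theta r}}Dv\le\e\,\osc_{U_r}Dv,\qquad\theta=\theta(\e),
\end{equation}
where $U_r$ is a ball or its intersection with a half-space. This inequality involves neither the size of $Dv$ nor the size of the boundary datum. The Lipschitz bound follows from it in a few lines, so it does not have to be proved first.

The tool is Lemma \ref{lem:key}, which concerns one scalar function whose equation may degenerate near one value. It applies to each $D_kv$ in the interior and to the tangential derivatives in the Neumann problem. It also applies to $D_nv$ in the Dirichlet problem, because $D_nv$ solves a \emph{conormal} problem once a skew-symmetric matrix is added to the coefficients. This replaces Krylov's estimate. In the Neumann problem, one quadratic barrier takes care of the normal direction.

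Several ingredients are borrowed.
\begin{itemize}
\item Step 1 of Lemma \ref{lem:key} is the familiar De Giorgi iteration in which a derivative is moved from the flux to the cut-off; see \cite{DB,To,L88} and \cite[Section 4]{An}.
\item Shrinking the range of the gradient by the weak Harnack inequality, as in Step 2, is also familiar; see \cite{Wa,CF,Mo}. The scalar formulation is in the spirit of \cite{CE}.
\item Treating tangential derivatives first is standard for Neumann problems \cite{LU,MS}. In linear theory it is classical that a skew-symmetric term turns an oblique condition into a conormal one.
\item The truncation in Lemma \ref{lem:reg} has the form of Robinson's normal map \cite{Ro}, and the weighted maximum in Corollary \ref{cor:hom} is a standard device.
\item Section \ref{sec:pert} is a condensed form of the freezing method of \cite{GG,Ma,L88,An}.
\end{itemize}

\subsection*{Plan of the paper}
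Section \ref{sec:prel} contains elementary inequalities, the regularization, and the classical results that we quote. Sections \ref{sec:int} and \ref{sec:bdry} prove \eqref{goal} in the interior and at the boundary. Section \ref{sec:pert} handles the dependence on $x$ and the data, and Section \ref{sec:end} completes the proofs. No result of \cite{An} is used.

\subsection*{Notation}
We write $x=(x',x_n)$ and $A=(A',A^n)$. The operators $D'$ and $\diver'$ act in $x'$. Balls are denoted by $B_r(x)$, with $B_r=B_r(0)$ and $B_r^+=B_r\cap\{x_n>0\}$. Matrices carry the operator norm. We set $\osc_EF=\sup_{x,y\in E}|F(x)-F(y)|$ and $(F)_E=\fint_EF$. A constant is \emph{structural} if it depends only on $n,\lambda,\Lambda,i_a,s_a$. Up to the end of Section \ref{sec:bdry}, the constants $c,C$ and those implicit in $\approx$ are structural unless we say otherwise.

\section{Preliminary results}\label{sec:prel}

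\subsection{Young functions}
Put $i=\min\{i_a,0\}>-1$ and $s=\max\{s_a,0\}$. We call a positive continuous function $a$ on $(0,\infty)$ a \emph{weight} if
\begin{equation}\label{weight}
\theta^s a(t)\le a(\theta t)\le\theta^i a(t)\qquad\text{for }t>0,\ 0<\theta\le1 .
\end{equation}
Condition \eqref{ha} implies \eqref{weight}. For any weight, $b$ is increasing, $B$ is convex, and
\begin{equation}\label{young}
\begin{gathered}
B(t)\approx t\,b(t),\qquad B(t+t')\le C\big(B(t)+B(t')\big),\\
b(t)\,t'\le\delta B(t)+C_\delta B(t')\quad(\delta>0).
\end{gathered}
\end{equation}
The last inequality follows from $b(t)t'\le\delta tb(t)+t'b(t'/\delta)$. If $a(1)=1$, then also
\begin{equation}\label{power}
c\min\{t^{2+i},t^{2+s}\}\le B(t)\le\max\{t^{2+i},t^{2+s}\},\qquad t\le\delta B(t)+C_\delta .
\end{equation}
Since $B$ is doubling, mollifications of a function in $L^B$ converge to it locally in $L^B$ \cite[Theorem 4.4.7]{HH}.

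\subsection{The stress field}
An \emph{$a$-field} is a map $A:\R^n\to\R^n$ that is continuous, is $C^1$ away from $0$, and satisfies \eqref{hA} with the weight $a$. It is \emph{nondegenerate} if $A\in C^\infty(\R^n)$ and $a$ lies between two positive constants. No uniform estimate will depend on these two constants.

\begin{lemma}\label{lem:A}
For an $a$-field $A$ and $S=|\xi|+|\eta|>0$,
\begin{equation}\label{mono}
\begin{gathered}
|A(\xi)-A(\eta)|\le Ca(S)|\xi-\eta|,\\
(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge c\,a(S)|\xi-\eta|^2 .
\end{gathered}
\end{equation}
If $a(1)=1$ and $|A(0)|\le H$, then
\begin{equation}\label{coer}
A(\xi)\cdot(\xi-\eta)\ge cB(|\xi|)-C_H\big(1+B(|\eta|)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_t=t\xi+(1-t)\eta$ and $t_0=|\eta|/S$. Then $S|t-t_0|\le|\xi_t|\le S$ on $[0,1]$, so
\[
|t-t_0|^s\le a(|\xi_t|)/a(S)\le|t-t_0|^i .
\]
Hence $\int_0^1a(|\xi_t|)\,dt\approx a(S)$, and \eqref{mono} follows by integrating $\nabla A$ along the segment. For \eqref{coer}, apply \eqref{mono} to the pair $\xi,0$ and use \eqref{young} and \eqref{power}.
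\end{proof}

\begin{lemma}\label{lem:reg}
Let $A$ be an $a$-field. For $0<\e<1$ define the weight
\[
a_\e(t)=a\big(\min\{\max\{t,\e\},1/\e\}\big).
\]
There are nondegenerate $a_\e$-fields $A_\e$, with $\lambda,\Lambda$ replaced by other structural constants, such that $A_\e\to A$ locally uniformly as $\e\to0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest-point projection onto $\overline{B_{1/\e}}$, and set
\[
\widetilde A(\xi)=A(\Pi\xi)+\frac{\Lambda^2}{\lambda}\,a(1/\e)\,(\xi-\Pi\xi).
\]
For $|\xi|>1/\e$ the matrix $\nabla\Pi(\xi)$ is symmetric with eigenvalues in $[0,1]$. Thus $\eta_1=\nabla\Pi\,\eta$ and $\eta_2=\eta-\eta_1$ satisfy $\eta_1\cdot\eta_2\ge0$, and
\[
\nabla\widetilde A\,\eta\cdot\eta\ge a(1/\e)\Big(\lambda|\eta_1|^2-\Lambda|\eta_1||\eta_2|+\frac{\Lambda^2}\lambda|\eta_2|^2\Big)\ge\frac\lambda4a(1/\e)|\eta|^2 .
\]
Also $|\nabla\widetilde A|\le Ca(1/\e)$ there. So $\widetilde A\in W^{1,1}_{\rm loc}$ satisfies \eqref{hA} almost everywhere, with structural constants and the weight $\widetilde a(t)=a(\min\{t,1/\e\})$.

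Let $A_\e=\widetilde A*\varrho_\e$, where $\varrho_\e$ is a standard radial mollifier. It remains to check that $(\widetilde a(|\cdot|)*\varrho_\e)(\xi)\approx a_\e(|\xi|)$. For $|\xi|\ge2\e$ this is immediate from \eqref{weight}. For $|\xi|<2\e$, the ratio $\widetilde a(|\eta|)/\widetilde a(3\e)$ lies between $(|\eta|/3\e)^s$ and $(|\eta|/3\e)^i$ on $B_\e(\xi)$. Both functions have $\varrho_\e$-averages comparable to $1$, and $\widetilde a(3\e)\approx a_\e(|\xi|)$.
\end{proof}

\subsection{Classes of domains}\label{sec:dom}
The pair $(L_\Omega,R_\Omega)$, with $R_\Omega<1$, is a Lipschitz characteristic of $\Omega$ relative to $\U$ if the following holds. For each $x_0\in\partial\Omega\cap\U$ and $R\le R_\Omega$, after a rigid motion taking $x_0$ to $0$, the set $\Omega$ coincides with $\{x_n>\varphi(x')\}$ in $Q\cap\U$. Here
\[
Q=\{|x'|<R,\ |x_n|<(1+L_\Omega)R\},
\]
and the chart $\varphi$ is $L_\Omega$-Lipschitz with $\varphi(0)=0$.

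Given $\U'\Subset\U$, we fix
\begin{equation}\label{R}
R=\min\big\{R_\Omega,\ \dist(\U',\partial\U)/(4+L_\Omega)\big\}.
\end{equation}
Consider the charts centred at boundary points within distance $R$ of $\U'$. Their cylinders lie in a fixed compact subset of $\U$. The \emph{norms near $\U'$} of $\partial\Omega$, $g$ and $h$ are the suprema, over these charts, of the H\"older norms of $\varphi$, $g(\cdot,\varphi(\cdot))$ and $h(\cdot,\varphi(\cdot))$ on $\{|x'|<R\}$. This is how we read the boundary norms of \cite{An}. Some margin around $\U'$ is necessary, since $\U'$ may come arbitrarily close to a part of $\partial\Omega$ without meeting it.

\subsection{Auxiliary results}
We quote the following classical facts. In the first one, $M$ is a measurable matrix field on $B_1$, not necessarily symmetric, with $M\eta\cdot\eta\ge\mu^{-1}|\eta|^2$ and $|M|\le\mu$.

\smallskip\noindent\emph{De Giorgi--Nash--Moser} \cite[Theorems 8.18 and 8.22]{GT}. Weak solutions of $\diver(MDz)=0$ are locally H\"older continuous. If $0\le z\in W^{1,2}(B_1)$ and $\int MDz\cdot D\psi\ge0$ for all $0\le\psi\in C_c^\infty(B_1)$, then
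\begin{equation}\label{wh}
\int_{B_{1/2}}z\le C(n,\mu)\inf_{B_{1/4}}z .
\end{equation}

\noindent\emph{Morrey and Campanato} \cite[Theorem 7.19]{GT}, \cite[Section 2.3]{Gi}. Let $0<\beta<1$. If $\int_{B_\rho(x)}|DF|^2\le K\rho^{n-2+2\beta}$ for all small balls in an open set, then $F$ is locally $C^{0,\beta}$ there. Next, let $U_\rho(x)$ be as in Section \ref{sec:model} below, and let $\rho_0\le1/2$. If $\fint_{U_\rho(x)}|F-(F)_{U_\rho(x)}|\le K\rho^\beta$ for all $x\in\overline{U_{1/2}}$ and $\rho\le\rho_0$, then
\[
\|F\|_{C^{0,\beta}(U_{1/4})}\le C(n,\beta,\rho_0)\big(K+\|F\|_{L^1(U_1)}\big).
\]

\noindent\emph{Fast geometric convergence} \cite[Lemma 7.1]{Gi}. If $0\le Y_{j+1}\le K^{j+1}Y_j^{1+\kappa}$ with $K>1$ and $\kappa>0$, and if $Y_0\le\delta(K,\kappa)$, then $Y_j\to0$.

\subsection{The model problems}\label{sec:model}
We treat three cases together. In case (I) we put $\HH=\R^n$. In cases (D) and (N) we put $\HH=\{x_n>0\}$. For $x\in\overline\HH$ let
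\[
U_r(x)=B_r(x)\cap\HH,\qquad T_r(x)=B_r(x)\cap\partial\HH .
\]
The centre is omitted when it is $0$ or is clear from the context. For $U=U_r(x)$ and $T=T_r(x)$, let $W_*(U)$ consist of the functions in $W^{1,1}(U)$ with zero trace on $\partial U\cap\HH$ and, in case (D), also on $T$. Extension by zero and even reflection give Poincar\'e's inequality on $W_*(U)$, as well as
\begin{equation}\label{sob}
\|\phi\|_{L^{n/(n-1)}(U)}\le C(n)\|D\phi\|_{L^1(U)},\qquad\phi\in W_*(U).
\end{equation}

A \emph{regular solution} in $U$ is a function $v\in W^{2,2}(U)\cap C^1(\overline U)\cap C^2(U)$ that solves $\diver A(Dv)=0$ for a nondegenerate $a$-field $A$ and satisfies
\[
\text{(D)}\quad D'v\text{ is constant on }T,\qquad\qquad\text{(N)}\quad A^n(Dv)=0\text{ on }T .
\]
The next lemma is a classical and purely qualitative statement about uniformly elliptic equations.

\begin{lemma}\label{lem:qual}
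Let $A$ be nondegenerate. Let $v\in W^{1,2}(U)$ satisfy $\int_UA(Dv)\cdot D\phi=0$ for all $\phi\in W_*(U)\cap W^{1,2}(U)$. In case (D) let $v$ be affine on $T$. Then $v$ is a regular solution in $U_\rho(y)$ whenever $\overline{B_\rho(y)}\subset B_r(x)$.
\end{lemma}

\begin{proof}
The constants here may depend on $A$ and $v$. In the interior, difference quotients show that each $D_kv$ belongs to $W^{1,2}_{\rm loc}$ and solves $\diver(\nabla A(Dv)DD_kv)=0$. So $Dv$ is H\"older continuous, and $v$ is smooth by Schauder theory.

Near a point of $T$ the same argument applies for $k<n$. The function $D_kv$ is constant on $T$ in case (D) and satisfies the zero conormal condition in case (N). After odd reflection about that constant, or even reflection, it solves a linear uniformly elliptic equation in a ball. It is therefore H\"older continuous with some exponent $\beta'$, and Caccioppoli's inequality gives $\int_{U_\rho(y)}|DD_kv|^2\le C\rho^{n-2+2\beta'}$ for all small balls nearby. Solving the equation for $D_{nn}v$ gives $|D^2v|\le C|DD'v|$. Thus $Dv\in W^{1,2}$ up to $T$, and $Dv$ is continuous up to $T$ by Morrey's lemma. The boundary condition then holds pointwise.
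\end{proof}

\section{Interior gradient regularity: homogeneous problems}\label{sec:int}

\begin{theorem}\label{thm:osci}
For each $\e\in(0,1)$ there is $\theta\in(0,1)$, depending only on $\e$ and the structure, such that every regular solution in a ball $B_r(x)$ satisfies
\[
\osc_{B_{\theta r}(x)}Dv\le\e\,\osc_{B_r(x)}Dv .
\]
\end{theorem}

We begin with the scalar lemma. It is stated for half-balls too, for use in Section \ref{sec:bdry}.

\begin{lemma}[The oscillation lemma]\label{lem:key}
Let $U=B_1$ or $U=B_1^+$, and let $0<\tau<1\le\mu$. Let $w\in W^{1,2}(U)\cap C(\overline U)$ with $\osc_Uw\le1$, and let $M$ be a bounded measurable matrix field. Assume that
\begin{enumerate}[\rm(i)]
\item $M\eta\cdot\eta\ge\mu^{-1}|\eta|^2$ and $|M|\le\mu$ a.e.\ on $\{|w|\ge\tau\}$;
\item $\int_UMDw\cdot D\phi=0$ for all $\phi\in C_c^\infty(B_1)$;
\item $\big|\int_UMDw\cdot\Phi\big|\le\mu\int_U|D\Phi|$ for all $\Phi\in C_c^\infty(B_1;\R^n)$.
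\end{enumerate}
Then $\osc_{U\cap B_\theta}w\le4\tau$ for some $\theta=\theta(n,\mu,\tau)\in(0,1)$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $n,\mu,\tau$. If $U=B_1^+$, let $\mathcal R$ be the reflection in $\{x_n=0\}$. Extend $w$ by $w\circ\mathcal R$ and $M$ by $\mathcal R(M\circ\mathcal R)\mathcal R$. This preserves (i)--(iii), so we may assume $U=B_1$. By density, (ii) and (iii) hold for compactly supported test functions in $W^{1,2}$.

The hypotheses are also preserved when $w,M$ are replaced by $w(r\,\cdot),M(r\,\cdot)$ with $r<1$. It therefore suffices to find $\kappa>0$ such that
\begin{equation}\label{drop}
\osc_{B_{1/4}}w\le\max\Big\{4\tau,\ \osc_{B_1}w-\kappa\Big\},
\end{equation}
and to apply this $\lceil1/\kappa\rceil$ times.

Changing the sign of $w$ if necessary, assume that $S:=\sup w=\sup|w|$. If $S\le2\tau$, then \eqref{drop} is clear. Otherwise put $y=S-w\ge0$. The bounds in (i) hold on $\{y<\tau\}$.

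\smallskip\noindent\emph{Step 1. There is $\delta>0$ such that $|\{y>\tau/2\}\cap B_{1/2}|\le\delta$ implies $y\le\tau$ in $B_{1/4}$.}
For $j\ge0$ let
\[
k_j=(1-2^{-j-1})\tau,\qquad r_j=(1+2^{-j})/4,\qquad Y_j=|\{y>k_j\}\cap B_{r_j}| .
\]
Let $G=\min\{(y-k_j)_+,\,k_{j+1}-k_j\}$. Choose $\zeta\in C_c^\infty(B_{r_j})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{r_{j+1}}$, and $|D\zeta|^2+|D^2\zeta|\le C4^j$. We use (i), then (ii) with $\phi=\zeta^2G$, then (iii) with $\Phi=G\,D(\zeta^2)$:
\begin{align*}
\frac1\mu\int\zeta^2|DG|^2&\le\int\zeta^2MDy\cdot DG=-\int MDy\cdot G\,D(\zeta^2)\\
&\le\mu\int\big|D\big(G\,D(\zeta^2)\big)\big|\le\frac1{2\mu}\int\zeta^2|DG|^2+C4^jY_j .
\end{align*}
Hence $\int|D(\zeta G)|\le C2^jY_j$ by the Cauchy--Schwarz inequality. The Sobolev inequality in $W^{1,1}$ now gives
\[
2^{-j-2}\tau\,Y_{j+1}^{(n-1)/n}\le C2^jY_j .
\]
So $Y_j\to0$ if $Y_0\le\delta$ with $\delta$ small, which proves the claim. In this situation $\osc_{B_{1/4}}w\le\tau$, and \eqref{drop} holds.

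\smallskip\noindent\emph{Step 2. Suppose that $|\{y>\tau/2\}\cap B_{1/2}|>\delta$.}
For $0\le\psi\in C_c^\infty(B_1)$, test (ii) with $\psi\min\{(\tau-y)_+/t,1\}$. The term in which the second factor is differentiated has a sign, by (i). Letting $t\downarrow0$, we obtain
\[
\int_{\{y<\tau\}}MDy\cdot D\psi\ge0 .
\]
Thus $z=\min\{y,\tau\}$ is a nonnegative supersolution for the uniformly elliptic matrix that equals $M$ on $\{y<\tau\}$ and the identity elsewhere. By \eqref{wh}, $\inf_{B_{1/4}}z\ge c\,\delta\tau=:\kappa$. So $w\le S-\kappa$ in $B_{1/4}$, and \eqref{drop} holds again.
\end{proof}

\subsection*{Normalization}
Let $v$ be a regular solution in a ball or half-ball of radius $r$ and centre $x$, with $\omega=\osc Dv>0$. Replace $v$, $A$, $a$ by $v(x+r\,\cdot)/(r\omega)$, $A(\omega\,\cdot)/\omega$, $a(\omega\,\cdot)$. Then $U=B_1$ or $B_1^+$, and $\osc_UDv=1$.

Let $K$ be the smallest closed box with sides parallel to the axes that contains $Dv(\overline U)$, and let $m=1+\max_K|\xi|$. Dividing $A$ and $a$ by $a(m)$, we arrange that $a(m)=1$. These operations preserve \eqref{hA}, \eqref{weight} and the form of the boundary conditions. We then call $v$ \emph{normalized}.

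For a normalized solution and $0<\tau\le1$,
\begin{equation}\label{norm}
c_\tau\le a(|\xi|)\le C_\tau\ \text{ for }\xi\in K\setminus B_\tau,\qquad\qquad\osc_KA\le C .
\end{equation}
The first assertion follows from \eqref{weight}, since $|\xi|\le m\le1+\sqrt n+|\xi|\le C|\xi|/\tau$. If $K\cap B_1=\emptyset$, the second follows from the first and \eqref{hA}. Otherwise $m\le2+\sqrt n$, and \eqref{mono} gives $|A(\xi)-A(0)|\le Cb(m)=Cm$ on $K$.

\begin{lemma}\label{lem:tang}
Let $v$ be normalized. Let $1\le k\le n$ in case (I), or $1\le k<n$ in case (N). For each $\tau\in(0,1)$ there is $\theta$, depending only on $\tau$ and the structure, such that $\osc_{U_\theta}D_kv\le\tau$.
\end{lemma}

\begin{proof}
Put $w=D_kv$, $M=\nabla A(Dv)$ and $F=A(Dv)-A(Dv(0))$. Then $MDw=D_kF$, and $|F|\le C$ by \eqref{norm}. Integration by parts in $x_k$ produces no boundary term, so
\[
\int_UMDw\cdot\Phi=-\int_UF\cdot D_k\Phi,\qquad\Phi\in C_c^\infty(B_1;\R^n).
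\]
This gives (iii). For $\Phi=D\phi$ the right-hand side vanishes, because $\diver F=0$ and, in case (N), $F^n=0$ on $T_1$. This gives (ii). Finally, (i) holds with $\tau/4$ in place of $\tau$, by \eqref{norm} and $|Dv|\ge|w|$. Now apply Lemma \ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osci}]
If $Dv$ is constant there is nothing to prove. Otherwise normalize $v$, and apply Lemma \ref{lem:tang} to each $k$ with $\tau=\e/\sqrt n$.
\end{proof}

\section{Boundary gradient regularity: homogeneous problems}\label{sec:bdry}

\begin{theorem}\label{thm:oscb}
For each $\e\in(0,1)$ there is $\theta\in(0,1)$, depending only on $\e$ and the structure, with the following property. In each of the cases (I), (D), (N), and for each $x\in\overline\HH$, every regular solution in $U_r(x)$ satisfies
\[
\osc_{U_{\theta r}(x)}Dv\le\e\,\osc_{U_r(x)}Dv .
\]
\end{theorem}

We first show that $v$ is close to an affine function near the flat boundary.

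\begin{lemma}\label{lem:flat}
Let $v$ be a normalized solution in $B_1^+$, in case (D) or (N), and let $\bar v(x)=v(x)-Dv(0)\cdot x$. For each $\tau\in(0,1)$ there is $\theta$, depending only on $\tau$ and the structure, such that
\begin{equation}\label{flat}
|D'\bar v|\le\tau\ \text{ on }T_\theta,\qquad|\bar v(x',t)-\bar v(x',0)|\le C\tau t\ \text{ for }(x',t)\in B_\theta^+ .
\end{equation}
The constant $C$ is structural, and in particular independent of $\tau$.
\end{lemma}

\begin{proof}[Proof in the Dirichlet case]
Let $q'$ be the constant value of $D'v$ on $T_1$, and let $w=D_nv$. Note that $(q',w(x))\in K$ for all $x$. Define
\[
P=A'(Dv)-A'(q',w),\qquad p=\frac{\partial A'}{\partial\xi_n}(q',w),\qquad M=\nabla A(Dv)+\begin{pmatrix}0&-p\\p^\top&0\end{pmatrix}.
\]
Then $P\in W^{1,2}(B_1^+)$, $P=0$ on $T_1$, and $|P|\le C$ by \eqref{norm}. The equation reads $D_n[A^n(Dv)]=-\diver'[A'(Dv)]$, so
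\[
MDw=D_n[A(Dv)]+(-p\,D_nw,\ p\cdot D'w)=(D_nP,\,-\diver'P).
\]
Since $P$ vanishes on $T_1$, integration by parts gives
\[
\int_{B_1^+}MDw\cdot\Phi=\int_{B_1^+}P\cdot(D'\Phi^n-D_n\Phi'),\qquad\Phi\in C_c^\infty(B_1;\R^n).
\]
This proves (iii) of Lemma \ref{lem:key}. It also proves (ii), because the right-hand side vanishes when $\Phi$ is a gradient.

The matrix added to $\nabla A(Dv)$ is skew-symmetric, so it does not change the quadratic form. On $\{|w|\ge\tau/4\}$ both $Dv$ and $(q',w)$ lie in $K\setminus B_{\tau/4}$. Hence (i) holds, with $\tau/4$ in place of $\tau$, by \eqref{norm}. Lemma \ref{lem:key} now gives $|D_n\bar v|\le\tau$ in some $B_\theta^+$. Since $D'\bar v=0$ on $T_1$, \eqref{flat} follows.
\end{proof}

\begin{proof}[Proof in the Neumann case]
By Lemma \ref{lem:tang}, $|D'\bar v|\le\tau$ in $\overline{B_{2\theta}^+}$ for some $\theta<1/2$. Put $L=\Lambda/\lambda$. On $T_1$ we have
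\[
0=A^n(Dv)-A^n(Dv(0))=\Big(\int_0^1\nabla A^n\big(Dv(0)+t\,D\bar v\big)\,dt\Big)\cdot D\bar v .
\]
By \eqref{hA}, the vector in parentheses has positive $n$th component, and its length is at most $L$ times that component. Therefore $|D_n\bar v|\le L\tau$ on $T_{2\theta}$. Moreover $\tr(ND^2\bar v)=0$ in $B_1^+$, where $N=\nabla A(Dv)/a(|Dv|)$ satisfies $N\eta\cdot\eta\ge\lambda|\eta|^2$ and $|N|\le\Lambda$.

Fix $(x',t)\in B_\theta^+$. The cylinder $Z=\{|y'-x'|\le t,\ 0\le y_n\le t\}$ lies in $B_{2\theta}$. Consider a minimum point in $Z$ of
\[
\psi(y)=\bar v(y)-2L\tau y_n+\frac\tau t\big(|y'-x'|^2-nLy_n^2\big).
\]
\begin{itemize}
\item It is not interior, because $\tr(ND^2\psi)\le\frac{2\tau}t\big((n-1)\Lambda-nL\lambda\big)<0$.
\item It is not on the side, where the outward radial derivative of $\psi$ is at least $-\tau+2\tau>0$.
\item It is not on the bottom, where $D_n\psi\le-L\tau<0$.
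\end{itemize}
So it is a point $(y',t)$ on the top. From $\psi(y',t)\le\psi(x',0)=\bar v(x',0)$ we get
\[
\bar v(x',t)\le\bar v(y',t)+\tau t\le\bar v(x',0)+\big(1+(n+2)L\big)\tau t .
\]
The same argument applies to $-\bar v$, and \eqref{flat} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oscb}]
Let $\theta_0$ be the number given by Theorem \ref{thm:osci} for $\e/4$. Case (I) needs no further proof.

\emph{Step 1. Centres on $\partial\HH$.} We may assume that $v$ is normalized. Let $\tau$ be chosen below, and take $\theta$ from Lemma \ref{lem:flat}. If $x=(x',t)\in B_{\theta/2}^+$, then $B_t(x)\subset B_\theta^+$, and \eqref{flat} gives $\osc_{B_t(x)}\bar v\le C\tau t$. By Theorem \ref{thm:osci}, $|D\bar v-D\bar v(x)|\le\e/4$ in $B_{\theta_0t}(x)$. Integrating along the radius in the direction of $D\bar v(x)$, we find
\[
\theta_0t\,\big(|D\bar v(x)|-\e/4\big)\le C\tau t .
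\]
Choose $\tau$ so that $C\tau\le\theta_0\e/4$. Then $|D\bar v|\le\e/2$ in $B_{\theta/2}^+$. This is the assertion, with $\theta_1=\theta/2$ in place of $\theta$.

\emph{Step 2. General centres.} If $x_n\ge\theta_1r/4$, apply Theorem \ref{thm:osci} in $B_{\theta_1r/4}(x)$. Otherwise let $\bar x=(x',0)$. Then $U_{\theta_1r/4}(x)\subset U_{\theta_1r/2}(\bar x)$ and $U_{r/2}(\bar x)\subset U_r(x)$, so Step 1 applies in $U_{r/2}(\bar x)$. In both cases $\theta_0\theta_1/4$ has the required property.
\end{proof}

\begin{corollary}\label{cor:hom}
There is a structural $\sigma\in(0,1)$ such that every regular solution in $U_r=U_r(x_0)$ satisfies
\[
\sup_{U_{r/2}}|Dv|+\Big(\frac r\rho\Big)^\sigma\osc_{U_\rho}Dv\le C\fint_{U_r}|Dv|\qquad\text{for }0<\rho\le r/2 .
\]
\end{corollary}

\begin{proof}
We may assume that $r=1$ and $Dv\not\equiv0$. Let $x$ maximize $(1-|x-x_0|)^n|Dv(x)|$ over $\overline{U_1}$, and put $\delta=(1-|x-x_0|)/2$. Then $|Dv|\le2^n|Dv(x)|$ in $U_\delta(x)$. Theorem \ref{thm:oscb} with $\e=2^{-n-2}$ gives $|Dv|\ge|Dv(x)|/2$ in $U_{\theta\delta}(x)$. Hence $\delta^n|Dv(x)|\le C\int_{U_1}|Dv|$, which bounds the supremum by the choice of $x$. The oscillation bound follows by iterating Theorem \ref{thm:oscb} with $\e=1/2$, starting from $U_{1/2}$.
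\end{proof}

\section{The perturbation argument}\label{sec:pert}

We now prove the main estimate in the flat setting, for the three cases at once.

\begin{theorem}\label{thm:loc}
Let $a$ satisfy \eqref{ha}. Let $\A$ satisfy \eqref{hA} and \eqref{hx} on $\overline{U_1}\times\R^n$, with both constants in \eqref{hx} replaced by $H$. Let $d>n$. Suppose that $u\in W^{1,B}(U_1)$ satisfies
\begin{equation}\label{weak}
\int_{U_1}\A(x,Du)\cdot D\phi=\int_{U_1}f\phi
\end{equation}
for all $\phi\in W^{1,B}(U_1)\cap W_*(U_1)$ that vanish near $\partial B_1$, and that
\[
\|f\|_{L^d(U_1)}+\int_{U_1}\big(|u|+B(|Du|)\big)\le H .
\]
In case (D), suppose also that $u=g$ on $T_1$ with $\|g\|_{C^{1,\alpha}(T_1)}\le H$. Then
\[
\|u\|_{C^{1,\beta}(U_{1/4})}\le C .
\]
Here $\beta\in(0,1)$ depends only on the structure, $\alpha$ and $d$, while $C$ depends also on $H$.
\end{theorem}

In this section constants may depend on $\alpha,d,H$ as well. The exponent $\sigma$ remains structural. The comparison function is supplied by the next proposition. Of the frozen equation, only the inequality \eqref{ineq} will be needed.

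\begin{proposition}\label{prop:comp}
Let $A$ be an $a$-field with $a(1)=1$ and $|A(0)|\le H$. Let $U_r=U_r(x_0)$, and let $z\in C^1(\overline{U_r})$ be affine on $T_r$ in case (D). Then there is $v\in W^{1,B}(U_r)$ with $v-z\in W_*(U_r)$ such that
\begin{gather}
\int_{U_r}A(Dv)\cdot(Dv-Dz)\le0,\qquad\fint_{U_r}B(|Dv|)\le C\fint_{U_r}\big(1+B(|Dz|)\big),\label{ineq}\\
\sup_{U_{r/4}}|Dv|+\Big(\frac r\rho\Big)^\sigma\osc_{U_\rho}Dv\le C\fint_{U_r}|Dv|\qquad\text{for }0<\rho\le r/4 .\label{hol}
\end{gather}
\end{proposition}

\begin{proof}
Take $A_\e$ from Lemma \ref{lem:reg}, with $\e$ so small that $|A_\e(0)|\le H+1$. Let $V=W_*(U_r)\cap W^{1,2}(U_r)$. The field $A_\e$ is Lipschitz and strongly monotone. By the Browder--Minty theorem \cite[Theorem 26.A]{Ze}, there is $v_\e\in z+V$ with $\int A_\e(Dv_\e)\cdot D\phi=0$ for all $\phi\in V$. In particular,
\begin{equation}\label{test}
\int_{U_r}A_\e(Dv_\e)\cdot(Dv_\e-Dz)=0 .
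\end{equation}
Apply \eqref{coer} and \eqref{power} with the weight $a_\e$. Since $Dz$ is bounded, the integrand in \eqref{test} is at least $c|Dv_\e|^{2+i}-C_z$, uniformly in $\e$. So $v_\e$ is bounded in $W^{1,2+i}(U_r)$, and $2+i>1$.

By Lemma \ref{lem:qual} and Corollary \ref{cor:hom}, the gradients $Dv_\e$ are locally bounded and equicontinuous in $U_r\cup T_r$. Along a subsequence, $v_\e\rightharpoonup v$ in $W^{1,2+i}(U_r)$, and $Dv_\e\to Dv$ locally uniformly, hence also in $L^1(U_r)$. Thus $v-z\in W_*(U_r)$, and Corollary \ref{cor:hom}, applied in $U_{r/2}$, gives \eqref{hol} in the limit. Fatou's lemma in \eqref{test} gives the first inequality in \eqref{ineq}. The second then follows from \eqref{coer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Put
\[
\gamma=\min\{\alpha,1-n/d\},\qquad\kappa=\gamma/(4n),\qquad r_0=4^{-1/\kappa}.
\]
Fix $x_0\in\overline{U_{1/2}}$ and $0<r\le r_0$. Below, $U_r=U_r(x_0)$ and $A=\A(x_0,\cdot)$. We write
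\[
\E(r)=\fint_{U_r}\big(1+B(|Du|)\big).
\]

\emph{Step 1. Comparison.} In case (D), regard $g$ as a function independent of $x_n$, and let $\ell$ be its first-order Taylor polynomial at $x_0$. In the other cases put $g=\ell=0$. Extend $u-g$ across $\partial\HH$, oddly in case (D) and evenly in case (N), and let
\[
z=\ell+(u-g)*\varrho_\delta .
\]
In case (D), $z=\ell$ on $T_r$. Since $|Dg-D\ell|\le Cr^\gamma$ in $U_r$, we can choose $\delta$ so small that
\begin{equation}\label{z}
\fint_{U_r}B\big(r^{-\gamma}|Du-Dz|\big)\le C .
\end{equation}
Let $v$ be given by Proposition \ref{prop:comp}. By \eqref{z} and \eqref{ineq},
\begin{equation}\label{en}
\fint_{U_r}\big(B(|Dz|)+B(|Dv|)\big)\le C\E(r).
\end{equation}

The function $\phi=z-v$, extended by zero, is admissible in \eqref{weak}. By \eqref{sob} and H\"older's inequality, $|\int f\phi|\le Cr^\gamma\int|D\phi|$. Together with \eqref{hx}, this gives
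\[
\fint_{U_r}A(Du)\cdot D\phi\le Cr^\gamma\fint_{U_r}\big(1+b(|Du|)\big)|D\phi|\le Cr^\gamma\E(r).
\]
Also $-\int A(Dv)\cdot D\phi\le0$ by \eqref{ineq}. Let $S=|Du|+|Dv|$, and write $Du-Dv=D\phi+(Du-Dz)$. Then \eqref{mono} yields
\begin{align*}
c\fint_{U_r}a(S)|Du-Dv|^2&\le\fint_{U_r}A(Du)\cdot D\phi+Cr^\gamma\fint_{U_r}b(S)\,r^{-\gamma}|Du-Dz|\\
&\le Cr^\gamma\E(r),
\end{align*}
where we used \eqref{young}, \eqref{z} and \eqref{en}. The integrand on the left is read as $0$ where $S=0$. Pointwise,
\[
B(|Du-Dv|)\le b(S)|Du-Dv|\le r^{\gamma/2}S\,b(S)+r^{-\gamma/2}a(S)|Du-Dv|^2 .
\]
Therefore
\begin{equation}\label{comp}
\fint_{U_r}B(|Du-Dv|)\le Cr^{\gamma/2}\E(r).
\end{equation}

\emph{Step 2. Passing to a smaller radius.} Let $\rho=r^{1+\kappa}\le r/4$. By \eqref{comp},
\begin{equation}\label{comp2}
\fint_{U_\rho}B(|Du-Dv|)\le Cr^{\gamma/4}\E(r).
\end{equation}
By \eqref{hol}, Jensen's inequality, \eqref{power} and \eqref{en},
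\[
\sup_{U_\rho}B(|Dv|)\le C\E(r),\qquad\osc_{U_\rho}Dv\le Cr^{\kappa\sigma}\E(r).
\]
The first of these bounds and \eqref{comp2} give, with $C_1\ge 2$ independent of $r$ and $x_0$,
\begin{equation}\label{growth}
\E(r^{1+\kappa})\le C_1\E(r).
\end{equation}
For $0<t_0\le1$ and $t\ge0$, convexity and \eqref{power} give $t\le t_0+Ct_0^{-1-s}B(t)$. We use this in \eqref{comp2} with $t_0=r^{\gamma/(8+4s)}$, and obtain
\begin{equation}\label{exc}
\fint_{U_\rho}|Du-(Du)_{U_\rho}|\le2\fint_{U_\rho}|Du-Dv|+\osc_{U_\rho}Dv\le C\rho^{2\beta}\E(r),
\end{equation}
where
\[
\beta=\frac1{2(1+\kappa)}\min\Big\{\frac\gamma{8+4s},\ \kappa\sigma\Big\}.
\]
This exponent does not depend on $H$.

\emph{Step 3. Conclusion.} Every $r\le r_0$ can be written as $r_*^{(1+\kappa)^k}$ with $r_0^{1+\kappa}<r_*\le r_0$ and an integer $k\ge0$. Here $(1+\kappa)^k\le|\log r|$. By \eqref{growth},
\[
\E(r)\le C_1^k\,\E(r_*)\le C|\log r|^{N_1},\qquad N_1=\frac{\log C_1}{\log(1+\kappa)} .
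\]
So the right-hand side of \eqref{exc} is at most $C\rho^\beta$, for all $\rho\le r_0^{1+\kappa}$ and all $x_0\in\overline{U_{1/2}}$. Campanato's theorem bounds $Du$ in $C^{0,\beta}(U_{1/4}(0))$. On this convex set, $\sup|u|\le\fint|u|+\sup|Du|$, which completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:int}, \ref{thm:dir} and \ref{thm:neu}}\label{sec:end}

The rescaling $u\mapsto u(x+R\,\cdot)/R$ does not change $a,\lambda,\Lambda$. Hence Theorem \ref{thm:loc} holds on $U_R$ for every $R\le1$, with the same $\beta$ and a constant that also depends on $R$.

\begin{proof}[Proof of Theorem \ref{thm:int}]
Let $R=\min\{1,\dist(\Omega'',\partial\Omega')/2\}$. Case (I) of Theorem \ref{thm:loc} bounds $u$ in $C^{1,\beta}(B_{R/4}(x))$ for every $x\in\Omega''$. For two points at distance at least $R/4$, the H\"older quotient of $Du$ is controlled by $\sup|Du|$. This gives the estimate on $\Omega''$.
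\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:dir} and \ref{thm:neu}]
\emph{Step 1. Flattening.} Let $R$ be as in \eqref{R}, and let $x_0\in\partial\Omega$ be within distance $R$ of $\U'$. Rigid motions preserve \eqref{hA} and \eqref{hx}, so we work in the chart at $x_0$. Put
\[
\Psi(y)=(y',y_n+\varphi(y')),\qquad J=(D\Psi)^{-1}.
\]
Then $\Psi(B_R^+)\subset\Omega\cap Q$, $\det J=1$, and $|J|,|J^{-1}|\le1+L_\Omega$. Define $\hat u=u\circ\Psi$, $\hat f=f\circ\Psi$ and
\[
\hat\A(y,\xi)=J(y)\,\A\big(\Psi(y),J(y)^\top\xi\big)+\hat h(y')\,e_n .
\]
Here $\hat h=0$ in the Dirichlet problem, and $\hat h=h(\cdot,\varphi(\cdot))\sqrt{1+|D\varphi|^2}$ in the Neumann problem. For test functions vanishing near $\partial B_R$,
\[
\int_{T_R}\hat h\,\phi\,dy'=-\int_{B_R^+}\hat h(y')\,D_n\phi\,dy .
\]
So $\hat u$ satisfies \eqref{weak} in $B_R^+$ with $\hat\A$ and $\hat f$, in case (D) or (N) respectively. In case (D) its boundary datum is $g(\cdot,\varphi(\cdot))$.

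We have $\nabla_\xi\hat\A=J\,\nabla_\xi\A\,J^\top$, and $|J^\top\xi|$ is comparable to $|\xi|$. By \eqref{weight}, $\hat\A$ satisfies \eqref{hA} with the same $a$ and with constants that depend only on the structure and $L_\Omega$. Moreover, \eqref{mono} gives
\[
\big|\A(x,J(y)^\top\xi)-\A(x,J(\tilde y)^\top\xi)\big|\le C\,b(|\xi|)\,|J(y)-J(\tilde y)|,
\]
and $|\A(x,\xi)|\le\Lambda+Cb(|\xi|)$. Since $J$ and $\hat h$ are $C^{0,\alpha}$, the field $\hat\A$ satisfies \eqref{hx} with a constant controlled by the data in the statements.

Theorem \ref{thm:loc} therefore bounds $\hat u$ in $C^{1,\beta}(B_{R/4}^+)$, and $\beta$ has the required dependence. As $\beta\le\alpha$, it also bounds $u$ in $C^{1,\beta}(\Psi(B_{R/4}^+))$.

\emph{Step 2. Covering.} Let $\delta=R/(8(1+L_\Omega))$ and $x\in\Omega\cap\U'$. If $\dist(x,\partial\Omega)<\delta$, let $x_0$ be a nearest boundary point. Then
\[
\Omega\cap B_\delta(x)\subset\Omega\cap B_{2\delta}(x_0)\subset\Psi(B_{R/4}^+),
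\]
and Step 1 applies. Otherwise $B_\delta(x)\subset\Omega\cap\U$, and case (I) of Theorem \ref{thm:loc} applies. Taking the smaller of the two exponents, we obtain a uniform $C^{1,\beta}$ bound on $\Omega\cap B_{\delta/4}(x)$ for every $x\in\Omega\cap\U'$. Points at distance at least $\delta/4$ are again handled by $\sup|Du|$. Finally, $u$ and $Du$ extend to $\overline\Omega\cap\U'$ by uniform continuity.
\end{proof}

\end{document}
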